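\documentclass{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{url}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GZ}{\Gamma_0}
\newcommand{\area}{\operatorname{area}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\agm}{\operatorname{AGM}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Counterexamples to the Agashe--Ribet--Stein conjecture on congruence numbers and modular degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}{Conjecture}
\newtheorem{defn}{Definition}

\begin{document}
\maketitle

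\begin{abstract}
Agashe, Ribet and Stein conjectured that the congruence number $r_E$ and the modular degree $m_E$ of an optimal elliptic curve of conductor $N$ satisfy $v_p(r_E/m_E)\leq \frac12 v_p(N)$ for every prime $p$. We show that this is false. The curve $y^2=x^3+3x+2$ has conductor $2^7\cdot 3^3$, and $16$ divides its ratio $r_E/m_E$. The same divisibility holds for infinitely many of its quadratic twists, all with $v_2(N)=7$. The congruence responsible comes from an explicit combination of eight eta quotients.
\end{abstract}

\section*{Introduction}
Let $f\in S_2(\GZ(N))$ be a newform with integer coefficients, and let $E$ be the corresponding optimal quotient of $J_0(N)$. The \emph{modular degree} $m_E$ is the degree of the parametrization $X_0(N)\rightarrow E$. The \emph{congruence number} $r_E$ is the largest integer $r$ for which there is a form $g\in S_2(\GZ(N))$ with integer coefficients, orthogonal to $f$, such that:
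\[ g\equiv f \pmod{r}. \]
The first number is defined by the geometry of the modular curve, and the second by $q$-expansions at the single cusp $\infty$.

Ribet showed that $m_E=r_E$ when $N$ is prime (see \cite{zagier}), and Frey and M\"uller \cite{FM} asked whether this always holds. It does not, as a curve of conductor $54$ shows. Agashe, Ribet and Stein proved that $m_E$ always divides $r_E$, and that a prime $p$ can divide $r_E/m_E$ only if $p^2\mid N$ (\cite{ARS}, Theorem 2.1). For such primes they proposed the following bound, on the basis of computations for $N\leq 557$.

\begin{conj}[\cite{ARS}, Conjecture 2.2]\label{arsconj}
For every optimal elliptic curve $E$ of conductor $N$ and every prime $p$:
\[ v_p\left(\frac{r_E}{m_E}\right)\leq \frac12\, v_p(N). \]
\end{conj}

The ratio $r_E/m_E$ is related to the failure of multiplicity one for $J_0(N)$; see \cite{ARS} and the recent work of Hamidi \cite{hamidi}. To our knowledge Conjecture \ref{arsconj} has remained open. We disprove it:

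\medskip\noindent
\textbf{Theorem \ref{mainthm}. }\textit{The curve $E: y^2=x^3+3x+2$ is optimal of conductor $3456=2^7\cdot3^3$, and $v_2(r_E/m_E)\geq 4$. In particular, Conjecture \ref{arsconj} is false.}
\medskip

The conjecture also cannot be repaired by excluding finitely many curves:

\medskip\noindent
\textbf{Theorem \ref{familythm}. }\textit{Let $p_1,\dots,p_k$ be distinct primes congruent to $3$ modulo $4$, modulo each of which $x^3+3x+2$ has no root, and let $D=\prod(-p_i)$. The quadratic twist $E'$ of $E$ by $D$ is optimal of conductor $3456D^2$, and $v_2(r_{E'}/m_{E'})\geq 4$. In particular, Conjecture \ref{arsconj} has infinitely many counterexamples.}
\medskip

The main step, carried out in Section \ref{congsec}, is to show that $2^9$ divides $r_E$. The space $S_2(\GZ(3456))$ has dimension $529$, but very little of it is needed. Fixing the residue classes of the exponents at the cusps $\infty$ and $0$ cuts out a subspace of dimension $4$ with a basis of eta quotients, on which the projection to $f$ is determined by $T_5$. We then exhibit a congruence modulo $8$ between an element of this subspace and a form of level $1728$.

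In Section \ref{degsec} we show that $64<m_E<128$, so that $2^6$ does not divide $m_E$. Section \ref{twistsec} deals with twists. Section \ref{datasec} lists the Fourier coefficients used in the proofs; there are few enough of them to be checked by hand. Our results concern the prime $2$ only, and we do not claim that $3456$ is the smallest conductor of a counterexample.

\subsection*{Notation, definitions and conventions}
We write $q=e^{2\pi i z}$ for $z=x+iy\in\HH$, and $v_p$ for the $p$-adic valuation. We abbreviate $S_2(\GZ(N))$ to $S(N)$, and $S(N,\ZZ)$ denotes the forms in it whose $q$-expansion lies in $\ZZ[[q]]$. The \emph{support} of $g=\sum g_nq^n$ is the set $\supp g=\{n: g_n\neq0\}$, and $g\otimes\chi=\sum\chi(n)g_nq^n$. The Petersson product is:
\[ \langle g,h\rangle=\int_{\GZ(N)\backslash\HH} g\bar h\,dx\,dy. \]
For a newform $f\in S(N,\ZZ)$ with optimal curve $E$, we put:
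\[ \ell_f(g)=\frac{\langle g,f\rangle}{\langle f,f\rangle}. \]
This functional is rational on $S(N,\ZZ)$ and sends $f$ to $1$, so its image is $\frac1r\ZZ$ for a positive integer $r$. If $\ell_f(h)=\frac1r$, then $f-rh$ is orthogonal to $f$. Conversely, if $g$ is as in the definition of $r_E$, then $\ell_f((f-g)/r_E)=1/r_E$. Hence:
\begin{equation}\label{rformula}
\ell_f(S(N,\ZZ))=\tfrac{1}{r_E}\ZZ.
\end{equation}
The period lattice of $f$ is $\Lambda_f=\{2\pi i\int_\infty^{\gamma\infty}f(z)\,dz:\gamma\in\GZ(N)\}$. We have $E(\CC)\cong\CC/\Lambda_f$, and (see \cite{zagier}):
\begin{equation}\label{mformula}
m_E=\frac{4\pi^2\langle f,f\rangle}{\area(\CC/\Lambda_f)}.
\end{equation}

Let $\eta(z)=q^{1/24}\prod_{n\geq1}(1-q^n)$. We will use two standard results.
\begin{itemize}
\item \emph{Newman's criterion} (\cite{ono}, Theorem 1.64). Suppose that $k=\frac12\sum_{d\mid M}e_d$ is an even integer, that $\sum de_d$ and $\sum \frac{M}{d}e_d$ are divisible by $24$, and that $\prod d^{e_d}$ is a rational square. Then $\prod_{d\mid M}\eta(dz)^{e_d}$ transforms with weight $k$ and trivial character under $\GZ(M)$.
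\item \emph{Sturm's theorem} (\cite{sturm}). If a modular form of weight $k$ on $\GZ(M)$ with integer coefficients is nonzero modulo $p$, then its reduction vanishes at $\infty$ to order at most $\frac{k}{12}[SL_2(\ZZ):\GZ(M)]$.
\end{itemize}

\section{The congruence number}\label{congsec}
From now on $E$ denotes the curve:
\[ y^2=x^3+3x+2, \]
whose discriminant is $\Delta=-2^7\cdot3^3$, and $f=\sum a_nq^n$ denotes its newform.

\subsection{The curve and its twists}

\begin{lem}\label{curvelem}
The given model of $E$ is minimal, and the conductor is $3456$. The curve $E$ has no rational isogeny of prime degree. Consequently $E$ and all its quadratic twists are optimal.
\end{lem}
\begin{proof}
Replacing $x$ by $x+1$ gives $y^2=x^3+3x^2+6x+6$. Tate's algorithm shows that the reduction is of type II at both $2$ and $3$, so the conductor is $|\Delta|$. The cubic is Eisenstein at $3$, so there is no $2$-isogeny.

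Suppose that $E[l]$ is reducible for an odd prime $l$. Its semisimplification is then a sum of two characters whose product is unramified at $2$, so its Swan conductor at $2$ is even. But this Swan conductor is $7-2=5$.
\end{proof}

Let $X$ be the group of the eight Dirichlet characters modulo $24$, all of which are real. For $\chi\in X$, the form $f\otimes\chi$ lies in $S(3456)$, since $24^2=2^6\cdot3^2$ divides $3456$. It is a newform of this level: otherwise, twisting the associated newform back by $\chi$ would show that the conductor of $E$ has exponent at most $6$ at $2$, or at most $2$ at $3$. These eight newforms are distinct, because $a_5a_7a_{13}\neq0$ (Table \ref{aptable}) and $5,7,13$ generate $(\ZZ/24\ZZ)^\times$.

For $a\in(\ZZ/24\ZZ)^\times$, put:
\[ f_a=\sum_{n\equiv a \ (24)}a_nq^n=\frac18\sum_{\chi\in X}\chi(a)\,f\otimes\chi. \]
Distinct newforms are orthogonal, so:
\begin{equation}\label{eighth}
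\ell_f(f_a)=\frac18.
\end{equation}
Let $W=\sm{0}{-1}{3456}{0}$ act on $S(3456)$ as the Fricke involution.

\begin{defn}
For $a\in(\ZZ/24\ZZ)^\times$, let:
\[ V_a=\{g\in S(3456): \supp g\subset a+24\ZZ,\ \ \supp(g|W)\subset a+6\ZZ\}. \]
\end{defn}

The $n$th coefficient of $T_5g$ is $g_{5n}+5g_{n/5}$, and $T_5$ commutes with $W$. Therefore $T_5V_{13}\subset V_{17}$ and $T_5V_{17}\subset V_{13}$.

\begin{lem}\label{rootlem}
The form $f_{13}$ lies in $V_{13}$.
\end{lem}
\begin{proof}
Let $E'$ be the twist of $E$ by some $\chi\in X$. We claim that twisting $E'$ by $-3$ does not change its root number. Only the local root numbers at $2$ and $3$ are involved. Recall that an unramified quadratic twist multiplies a local root number by $(-1)^c$, where $c$ is the conductor exponent (see \cite{rohrlich}).

Since $\QQ_2(\sqrt{-3})$ is unramified, the root number at $2$ is multiplied by $(-1)^7$. Since $\QQ_3(\sqrt{-1})$ is unramified, twisting by $-1$ multiplies the root number at $3$ by $(-1)^3$. It remains to see that twisting by $3$ has no effect at $3$.

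Consider the action of the Galois group of $\QQ_3$ on the $2$-adic Tate module of $E'$. The conductor exponent is $3$, so wild inertia has nontrivial image. This image is a $3$-group, so it injects into $GL_2(\FF_2)\cong S_3$ and has order $3$. Its centralizer is the preimage of $A_3$, which corresponds to the field:
\[ \QQ_3(\sqrt{\Delta})=\QQ_3(\sqrt{-6})=\QQ_3(\sqrt3). \]
Over $\bar\QQ_2$ the representation is therefore induced from $\QQ_3(\sqrt3)$, and so is isomorphic to its twist by $3$. This proves the claim.

Write $(f\otimes\chi)|W=w_\chi\, f\otimes\chi$, and let $\psi\in X$ be the character of conductor $3$. The claim says that $w_{\chi\psi}=w_\chi$. The $n$th coefficient of $f_{13}|W$ is $\frac18a_n\sum_\chi\chi(13n)w_\chi$. Pairing $\chi$ with $\chi\psi$, we see that it vanishes unless $n$ is odd and $\psi(n)=1$.
\end{proof}

\subsection{Bases of eta quotients}
Put $g^\flat(z)=g(z/24)$. This change of variable replaces a matrix $\sm abcd$ by $\sm{a}{24b}{c/24}{d}$, and hence replaces $\GZ(3456)$ by:
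\[ \Gamma'=\left\{\sm abcd\in SL_2(\ZZ): 24\mid b,\ 144\mid c\right\}. \]

\begin{lem}\label{genlem}
For $M\in\{6,24\}$, the group $\GZ(M)$ is generated by $\Gamma'$, $\sm1101$ and $\sm10M1$.
\end{lem}
\begin{proof}
If $\sm abcd\in\GZ(M)$, then $a$ is prime to $6$. Multiplying on the right by a power of $\sm1101$, we arrange that $24\mid b$. Multiplying on the left by a power of $\sm10M1$, which preserves the first row, we then arrange that $144\mid c$.
\end{proof}

We consider eta quotients of the shape:
\[ u(z)=\prod_{d\mid24}\eta(24dz)^{e_d}. \]
The curve $X_0(24)$ has genus $1$, and its cusps are the points $1/c$ with $c\mid24$. By Ligozat's formula (\cite{ono}, Theorem 1.65, applied to $(u^\flat)^{24}$), the order of $u^\flat$ at $1/c$ in the local parameter is $o_c(u)/24$, where:
\[ o_c(u)=\frac{24}{\gcd(c^2,24)}\sum_{d\mid24}\frac{\gcd(c,d)^2}{d}\,e_d. \]
We define six such quotients by their exponents $e_d$:
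\[
\begin{array}{c|rrrrrrrr}
d&1&2&3&4&6&8&12&24\\ \hline
A_0&0&1&-1&-2&3&5&-1&-1\\
A_1&-2&6&1&-3&-2&3&0&1\\
B_0&-2&4&1&-3&0&5&0&-1\\
B_1&0&-1&-1&0&5&3&-3&1\\
s&0&0&0&2&0&-4&-2&4\\
t&2&-2&-2&0&2&0&0&0
\end{array}
\]
The first four have weight $2$, the last two have weight $0$, and $\prod d^{e_d}$ is a square in every row. The numbers $o_c$ are:
\begin{equation}\label{orders}
\begin{array}{c|rrrrrrrr}
c&1&2&3&4&6&8&12&24\\ \hline
A_0&16&22&8&11&26&95&1&13\\
A_1&16&46&8&11&2&71&1&37\\
B_0&4&34&20&11&14&95&1&13\\
B_1&4&10&20&11&38&71&1&37\\
s&0&0&0&0&0&-48&0&48\\
t&16&-8&-16&-4&8&-4&4&4
\end{array}
\end{equation}
Finally we set:
\[ A_2=sA_0,\quad A_3=sA_1,\quad B_2=sB_0,\quad B_3=sB_1,\quad C_i=tB_i\quad(0\leq i\leq3). \]
The forms $A_i$ and $B_i$ lie in $q^{13}\ZZ[[q^{24}]]$ and have leading term $q^{13+24i}$. The form $C_i$ lies in $q^{17}\ZZ[[q^{24}]]$ and has leading term $q^{17+24i}$.

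\begin{lem}\label{basislem}
The $A_i$ lie in $S(1728,\ZZ)$. The $B_i$ form a basis of $V_{13}$, and the $C_i$ form a basis of $V_{17}$.
\end{lem}
\begin{proof}
Let $u$ be one of these twelve quotients. By \eqref{orders} all $o_c(u)$ are positive, so $u$ vanishes at every cusp. For $M\in\{1728,3456\}$, the only condition of Newman's criterion left to check is that $24$ divides $\frac{M}{576}o_1(u)$. This holds with $M=1728$ for the $A_i$, which have $o_1=16$. It holds with $M=3456$ for the $B_i$ and $C_i$, which have $o_1=4$ and $o_1=20$ respectively.

The form $u|W$ is a constant multiple of:
\[ \prod_{d\mid24}\eta(144z/d)^{e_d}\in q^{o_1(u)/4}\,\ZZ[[q^6]]. \]
Hence $B_i\in V_{13}$ and $C_i\in V_{17}$. The leading terms show that each family is linearly independent.

It remains to bound the dimensions. Let $g\in V_{13}$ and $\varphi=g^\flat/B_0^\flat$. The function $\varphi$ is holomorphic on $\HH$ and invariant under $\Gamma'$. The condition on $\supp g$ makes it invariant under $\sm1101$. Since:
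\[ W\sm1{1/6}01W^{-1}=\sm10{-576}1, \]
the condition on $\supp(g|W)$ makes it invariant under $\sm10{24}1$. By Lemma \ref{genlem}, $\varphi$ is a rational function on $X_0(24)$.

At the cusp $1/c$ it has a pole of order at most $\lfloor o_c(B_0)/24\rfloor$. By \eqref{orders}, its polar divisor is thus bounded by $(1/2)+3(1/8)$. This is a divisor of degree $4$ on a curve of genus $1$, so $\dim V_{13}\leq4$. For $V_{17}$ we divide by $C_0$ instead, and obtain the same divisor.
\end{proof}

\subsection{The projection to $f$}

\begin{prop}\label{projprop}
We have $\ell_f(A_i)=0$ for all $i$, and:
\[ \big(\ell_f(B_0),\ell_f(B_1),\ell_f(B_2),\ell_f(B_3)\big)=\frac1{384}\,(3,-3,-3,-5). \]
\end{prop}
\begin{proof}
The $A_i$ are oldforms at level $3456$, which gives the first assertion.

By Lemma \ref{basislem}, a form in $V_a$ with $a\in\{13,17\}$ is determined by its coefficients at $q^{a+24j}$ for $0\leq j\leq3$. Regard $B=(B_i)$ and $C=(C_i)$ as column vectors. Tables \ref{abtable} and \ref{hecketable} then give $T_5B=PC$ and $T_5C=QB$, where:
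\[
P=\begin{pmatrix}1&3&12&-9\\1&2&5&-3\\2&1&7&-3\\1&1&5&-2\end{pmatrix},\qquad
Q=\begin{pmatrix}-2&6&6&-9\\-2&8&1&-6\\1&-4&1&3\\0&-1&1&1\end{pmatrix}.
\]
The operator $T_5$ is self-adjoint and $a_5=1$, so $\ell_f\circ T_5=\ell_f$. The column vector $\ell_f(B)$ is therefore killed by:
\[
PQ-I=\begin{pmatrix}3&-9&12&0\\-1&4&10&-9\\1&-5&16&-6\\1&-4&10&-3\end{pmatrix}.
\]
This matrix kills $(3,-3,-3,-5)^{\top}$, and its upper left $3\times3$ minor is $120$. Hence $\ell_f(B)=\kappa\,(3,-3,-3,-5)^{\top}$ for some constant $\kappa$.

By Lemma \ref{rootlem} we can write $f_{13}=\sum c_iB_i$. Table \ref{aptable} gives $a_{13}=2$, $a_{85}=a_5a_{17}=2$, $a_{133}=a_7a_{19}=4$ and $a_{253}=a_{11}a_{23}=4$. Comparing with the columns $j=0,3,5,10$ of Table \ref{abtable}, we get:
\[ c_0=2,\qquad c_0+c_1+2c_2+c_3=2, \]
\[ 5c_0+2c_1+c_2+c_3=4,\qquad 2c_0+c_1=4. \]
Thus:
\begin{equation}\label{f13}
f_{13}=2B_0+6B_2-12B_3.
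\end{equation}
Now \eqref{eighth} reads $\frac18=(6-18+60)\kappa$, so $\kappa=\frac1{384}$.
\end{proof}

\subsection{A congruence with an oldform}
Define:
\[ H=(B_0-3B_1-B_2+5B_3)-(A_0-A_1+3A_2-A_3)\in S(3456,\ZZ). \]

\begin{lem}\label{mod8lem}
Every coefficient of $H$ is divisible by $8$.
\end{lem}
\begin{proof}
By Table \ref{abtable}:
\[ H=8\left(q^{157}-q^{301}+q^{325}-2q^{349}+q^{373}\right)+O(q^{397}). \]
Let $u$ be one of the $A_i$ or $B_i$. By \eqref{orders}, both $o_{24}(u)-o_{24}(B_0)$ and $2(o_1(u)-o_1(B_0))$ are divisible by $24$. Newman's criterion shows that $u^\flat/B_0^\flat$ is a modular function on $\GZ(48)$. Therefore:
\[ (H^\flat)^{24}=(B_0^\flat)^{24}\,(H^\flat/B_0^\flat)^{24} \]
is a cusp form of weight $48$ on $\GZ(48)$.

Let $2^k$ be the largest power of $2$ dividing all the coefficients of $H$, and suppose that $k\leq2$. Then the reduction of $2^{-k}H$ modulo $2$ is nonzero and has order at least $397$. The reduction of $(2^{-k}H^\flat)^{24}$ is nonzero of the same order. But $\GZ(48)$ has index $96$, so Sturm's theorem bounds this order by $48\cdot96/12=384$. This is a contradiction.
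\end{proof}

\begin{thm}\label{congthm}
The congruence number $r_E$ is divisible by $1536=2^9\cdot3$.
\end{thm}
\begin{proof}
By Lemma \ref{mod8lem}, the form $H/8$ lies in $S(3456,\ZZ)$. By Proposition \ref{projprop}:
\[ \ell_f(H/8)=\frac{3+9+3-25}{8\cdot384}=-\frac5{1536}. \]
The theorem follows from \eqref{rformula}.
\end{proof}

\section{The modular degree}\label{degsec}
We only need to know that $64\nmid m_E$, and for this a rough estimate of $\langle f,f\rangle$ is enough. We obtain one from the large normalizer of $\GZ(3456)$ (cf.\ \cite{CN}, \S3). For $y>0$, put:
\[ \Sigma(y)=\sum_{n\geq1}\frac{a_n^2}{n}\,e^{-\pi ny/6}. \]

\begin{lem}\label{normlem}
We have:
\[ \frac{24}{\pi}\,\Sigma\left(\frac1{\sqrt6}\right)\leq\langle f,f\rangle\leq\frac{24}{\pi}\,\Sigma\left(\frac1{\sqrt{18}}\right). \]
\end{lem}
\begin{proof}
Let $U$ be the span of the eight forms $f\otimes\chi$, which is also the span of the $f_a$. The translation $z\mapsto z+\frac1{24}$ and the Atkin--Lehner matrices $W$ and $W_{128}$ normalize $\GZ(3456)$, so they act unitarily on $S(3456)$. They preserve $U$, since the $f_a$ are eigenvectors of the translation and the $f\otimes\chi$ are eigenvectors of $W$ and $W_{128}$.

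The $f_a$ have distinct eigenvalues under the translation, so they are orthogonal. As $f=\sum f_a$, equation \eqref{eighth} gives $\langle f_a,f_a\rangle=\frac18\langle f,f\rangle$ for every $a$. The three transformations thus act on the vector $(f_a)$ by unitary matrices, and they preserve the measure $\sum_a|f_a|^2\,dx\,dy$.

We now change variable, and put $\mu=\sum_a|f_a^\flat|^2\,dx\,dy$. Up to scalars, the three matrices become:
\[ \begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \begin{pmatrix}0&-1\\6&0\end{pmatrix},\qquad \begin{pmatrix}16\alpha&3\beta\\18\gamma&16\delta\end{pmatrix}, \]
where $\alpha,\beta,\gamma,\delta$ are integers and the last matrix has determinant $2$. The group generated by the first two contains $\sm1061$, and the last is an Atkin--Lehner matrix for $\GZ(6)$. By Lemma \ref{genlem}, $\mu$ is invariant under the group $\Gamma^+$ generated by $\GZ(6)$ and all its Atkin--Lehner matrices.

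The index of $\Gamma'$ in $\Gamma^+$ is $4\cdot6912/12=2304$. Hence:
\[ \langle f,f\rangle=\frac1{24^2}\,\mu(\Gamma'\backslash\HH)=4\,\mu(\Gamma^+\backslash\HH). \]
Let $R(y_0)=\{z:|x|\leq\frac12,\ y\geq y_0\}$. By Parseval's formula, $\mu(R(y_0))=\frac6\pi\Sigma(y_0)$.

An element of $\Gamma^+$, scaled to have determinant $1$, is either an integer translation or has lower left entry of absolute value at least $\sqrt6$. So the interior of $R(1/\sqrt6)$ injects into $\Gamma^+\backslash\HH$. This gives the lower bound.

For the upper bound, choose in a given orbit a point $z$ with $y$ maximal and $|x|\leq\frac12$. The matrices $\sm0{-1}60$ and $\sm3{\pm1}{\pm6}3$ do not increase $y$, so:
\[ x^2+y^2\geq\tfrac16,\qquad \left(|x|-\tfrac12\right)^2+y^2\geq\tfrac1{12}. \]
The first inequality gives $y^2\geq\frac1{18}$ if $|x|\leq\frac13$, and the second gives the same if $|x|\geq\frac13$. Thus $R(1/\sqrt{18})$ meets every orbit.
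\end{proof}

\begin{prop}\label{degprop}
We have $64<m_E<128$.
\end{prop}
\begin{proof}
Cremona verified that the Manin constant is $1$ for all optimal curves of conductor less than $130000$ (see the appendix to \cite{manin}). By Lemma \ref{curvelem}, $\Lambda_f$ is therefore the period lattice of $dx/2y$ on $E$.

Let $e=-0.59607\ldots$ be the real root of $x^3+3x+2$, and let $b=\sqrt{3e^2+3}=2.0164\ldots$. The usual formulae for the periods (\cite{cremona}, \S3.7) give:
\[ \area(\CC/\Lambda_f)=\frac{2\pi^2}{\agm(2\sqrt b,\sqrt{2b+3e})\,\agm(2\sqrt b,\sqrt{2b-3e})}. \]
The two arithmetic-geometric means are $2.115\ldots$ and $2.621\ldots$, so the area lies between $3.55$ and $3.57$. By \eqref{mformula} and Lemma \ref{normlem}:
\[ 84\,\Sigma(1/\sqrt6)<m_E<85\,\Sigma(1/\sqrt{18}). \]
The first term of $\Sigma(1/\sqrt6)$ exceeds $0.8$, so $m_E>67$.

For the other side put $\theta=0.884$, which exceeds $e^{-\pi/(6\sqrt{18})}$. Only integers $n$ prime to $6$ contribute to $\Sigma$. Hasse's bound gives $a_n^2/n\leq d(n)^2$, where $d(n)$ is the number of divisors of $n$. We split $\sum a_n^2\theta^n/n$ into four parts.
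\begin{itemize}
\item By Table \ref{aptable}, with $a_{25}=-4$ and $a_{35}=-1$, the terms with $n\leq43$ add up to less than $1.369$.
\item Since $a_{49}=-6$, the terms $n=47,49$ give at most $4\theta^{47}+\frac{36}{49}\theta^{49}<0.015$.
\item For $n<175$ prime to $6$ we have $d(n)\leq4$. So the terms with $53\leq n<175$ give at most $16(\theta^{53}+\theta^{55})/(1-\theta^6)<0.080$.
\item Since $d(n)^2\leq4n$, the terms with $n\geq175$ give less than $0.001$.
\end{itemize}
Hence $\Sigma(1/\sqrt{18})<1.47$, and $m_E<125$.
\end{proof}

\begin{thm}\label{mainthm}
The curve $E: y^2=x^3+3x+2$ is optimal of conductor $3456=2^7\cdot3^3$, and $v_2(r_E/m_E)\geq 4$. In particular, Conjecture \ref{arsconj} is false.
\end{thm}
\begin{proof}
The first assertion is Lemma \ref{curvelem}. Theorem \ref{congthm} gives $v_2(r_E)\geq9$. Proposition \ref{degprop} shows that $64\nmid m_E$, so $v_2(m_E)\leq5$. Thus $v_2(r_E/m_E)\geq4>\frac72$.
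\end{proof}

\section{Quadratic twists}\label{twistsec}
We now show that suitable twists cannot decrease $v_2(r/m)$. The statement about modular degrees in the next lemma is well known (see \cite{watkins}, and \cite{stevens} for the inclusion of period lattices). We include its proof to make clear that it does not depend on the Manin constant of the twist.

\begin{lem}\label{twistlem}
Let $h=\sum b_nq^n\in S(N,\ZZ)$ be a newform, let $p\nmid2N$ be a prime, and let $\chi=\left(\frac{\cdot}{p}\right)$. Let $r,m$ be the congruence number and the modular degree attached to $h$, and let $r',m'$ be those attached to the newform $h'=h\otimes\chi$ of level $Np^2$. Then:
\begin{enumerate}
\item $2r$ divides $r'$;
\item $m'$ divides $(p-1)\big((p+1)^2-b_p^2\big)\,m$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose $g\in S(N,\ZZ)$ with $\ell_h(g)=1/r$. The form:
\[ g^{[p]}=\sum_{p\nmid n}g_nq^n=g(z)-(T_pg)(pz)+p\,g(p^2z) \]
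is old at level $Np^2$, so $\ell_{h'}(g^{[p]})=0$. By strong multiplicity one, $g-h/r$ is a sum of eigenforms, each of whose eigenvalues differ from those of $h$ at infinitely many primes. The twist of $g-h/r$ by $\chi$ is therefore orthogonal to $h'$, and $\ell_{h'}(g\otimes\chi)=1/r$. Thus:
\[ \sum_{\chi(n)=1}g_nq^n=\frac12\left(g^{[p]}+g\otimes\chi\right) \]
is an element of $S(Np^2,\ZZ)$ on which $\ell_{h'}$ takes the value $\frac1{2r}$. Now apply \eqref{rformula}.

For (2), recall Rankin's formula: the residue of $\sum b_n^2n^{-w}$ at $w=2$ is $48\pi\langle h,h\rangle/[SL_2(\ZZ):\GZ(N)]$. Passing from $h$ to $h'$ multiplies the index by $p(p+1)$. It also removes the Euler factor at $p$, whose value at $w=2$ is:
\[ \frac{p^2(p+1)}{(p-1)\big((p+1)^2-b_p^2\big)}. \]
Taking each Petersson product at its own level, we obtain:
\[ \langle h',h'\rangle=\frac{(p-1)\big((p+1)^2-b_p^2\big)}{p}\,\langle h,h\rangle. \]
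Next, let $\tau$ be the Gauss sum of $\chi$, so that $h'(z)=\tau^{-1}\sum_{u=1}^{p-1}\chi(u)h(z+u/p)$. For $\gamma=\sm abcd\in\GZ(Np^2)$, the matrix:
\[ \begin{pmatrix}1&u/p\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-ud^2/p\\0&1\end{pmatrix} \]
lies in $\GZ(N)$ and sends $\infty$ to $\gamma\infty+u/p$. Hence $\Lambda_{h'}\subset\tau^{-1}\Lambda_h$. Let $k$ be the index of this inclusion. Since $|\tau|^2=p$, formula \eqref{mformula} gives:
\[ km'=(p-1)\big((p+1)^2-b_p^2\big)\,m. \qedhere \]
\end{proof}

\begin{thm}\label{familythm}
Let $p_1,\dots,p_k$ be distinct primes congruent to $3$ modulo $4$, modulo each of which $x^3+3x+2$ has no root, and let $D=\prod(-p_i)$. The quadratic twist $E'$ of $E$ by $D$ is optimal of conductor $3456D^2$, and $v_2(r_{E'}/m_{E'})\geq 4$. In particular, Conjecture \ref{arsconj} has infinitely many counterexamples.
\end{thm}
\begin{proof}
The cubic has a root modulo $3$, so no $p_i$ divides $3456$. Hence $E'$ has conductor $3456D^2$, and it is optimal by Lemma \ref{curvelem}.

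For $p=p_i$ the group $E(\FF_p)$ has odd order, so $a_p$ is odd. Therefore:
\[ v_2\Big((p-1)\big((p+1)^2-a_p^2\big)\Big)=1. \]
Twisting at the other primes does not change $a_p^2$. Applying Lemma \ref{twistlem} to $p_1,\dots,p_k$ in turn, we get $v_2(r_{E'})\geq9+k$ and $v_2(m_{E'})\leq5+k$.

The splitting field of the cubic has Galois group $S_3$ and quadratic subfield $\QQ(\sqrt{-6})$, so it is linearly disjoint from $\QQ(i)$. By Chebotarev's theorem, the primes allowed in the statement have density $\frac16$. The first three are $7$, $11$ and $31$.
\end{proof}

\section{Computational data}\label{datasec}
Table \ref{aptable} is obtained by counting points on $E$, and Tables \ref{abtable} and \ref{hecketable} by expanding the eta quotients.

For $g\in V_a$ with $a\in\{13,17\}$, write $g[j]$ for the coefficient of $q^{a+24j}$. The first four coefficients of $T_5g$ are:
\[ g[3],\quad g[8],\quad g[13]+5g[0],\quad g[18]\qquad\mbox{if } g\in V_{13}, \]
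\[ g[2],\quad g[7],\quad g[12],\quad g[17]+5g[0]\qquad\mbox{if } g\in V_{17}. \]
The only coefficients needed that do not appear in the tables are $B_i[18]=-2,2,1,1$ for $i=0,1,2,3$.

\begin{table}[ht]
\[
\begin{array}{c|rrrrrrrrrrrr}
\hline
p&5&7&11&13&17&19&23&29&31&37&41&43\\ \hline
a_p&1&-1&-1&2&2&-4&-4&-6&-3&4&0&-6\\ \hline
\end{array}
\]
\caption{Traces of Frobenius for $y^2=x^3+3x+2$.}\label{aptable}
\end{table}

\begin{table}[ht]
\footnotesize
\setlength{\arraycolsep}{2.5pt}
\[
\begin{array}{c|rrrrrrrrrrrrrrrr}
\hline
j&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
A_0&1&0&-1&1&1&-1&-3&1&-1&-2&0&-2&2&1&5&-1\\
A_1&0&1&2&-1&-3&0&1&0&-2&-3&-3&0&6&3&2&-1\\
A_2&0&0&1&0&-1&1&-1&-1&-1&-1&0&0&3&-1&3&2\\
A_3&0&0&0&1&2&-1&-3&-2&-3&2&4&0&1&-3&1&5\\ \hline
B_0&1&2&1&1&3&5&3&1&3&2&2&0&0&-1&-1&5\\
B_1&0&1&0&1&1&2&1&0&2&-1&1&-2&0&-1&0&3\\
B_2&0&0&1&2&1&1&1&1&1&-1&0&-2&-1&1&-1&2\\
B_3&0&0&0&1&0&1&1&0&1&-2&0&-2&-1&1&-1&3\\ \hline
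H&0&0&0&0&0&0&8&0&0&0&0&0&-8&8&-16&8\\ \hline
\end{array}
\]
\caption{Coefficients of $q^{13+24j}$.}\label{abtable}
\end{table}

\begin{table}[ht]
\footnotesize
\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{c|rrrrrrr|rrrr|rrrr}
\hline
&\multicolumn{7}{c|}{C_i[j]}&\multicolumn{4}{c|}{(T_5B_i)[j]}&\multicolumn{4}{c}{(T_5C_i)[j]}\\
i\backslash j&0&1&2&3&7&12&17&0&1&2&3&0&1&2&3\\ \hline
0&1&0&-2&1&2&4&2&1&3&4&-2&-2&2&4&7\\
1&0&1&-2&2&4&-1&2&1&2&-1&2&-2&4&-1&2\\
2&0&0&1&0&-2&2&2&2&1&1&1&1&-2&2&2\\
3&0&0&0&1&-1&1&2&1&1&1&1&0&-1&1&2\\ \hline
\end{array}
\]
\caption{The forms $C_i$ and the action of $T_5$.}\label{hecketable}
\end{table}

\begin{rem}
The data pass several checks that are not used in the proofs. Equation \eqref{f13} was derived from four coefficients. It predicts $a_{37}=4$, $a_{205}=0$, $a_{301}=6$ and $a_{325}=-8$, all in agreement with Table \ref{aptable}, and its right hand side is fixed by $T_5^2$. The operator $T_5^2$ also has the eigenvector $6B_0-20B_1-14B_2+24B_3$, with eigenvalue $9$. Its coefficients at $n=13,85,133,253,325$ are $6,-18,0,-8,24$, which are those of the newform 3456.2.a.b in \cite{lmfdb}.
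\end{rem}

\end{document}
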